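\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\ub}{{\underline{u}}}
\newcommand{\ui}{u_{\infty}}
\newcommand{\Lb}{\underline{L}}
\newcommand{\Hb}{\underline{H}}
\newcommand{\chib}{\underline{\chi}}
\newcommand{\chih}{\hat{\chi}}
\newcommand{\chibh}{\underline{\hat{\chi}}}
\newcommand{\etb}{\underline{\eta}}
\newcommand{\omb}{\underline{\omega}}
\newcommand{\beb}{\underline{\beta}}
\newcommand{\alb}{\underline{\alpha}}
\newcommand{\tetb}{\underline{\tilde{\eta}}}
\newcommand{\tomb}{\underline{\tilde{\omega}}}
\newcommand{\tPsi}{\tilde{\Psi}}
\newcommand{\hot}{\widehat{\otimes}}
\newcommand{\ep}{\epsilon}
\newcommand{\pa}{\partial}
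\newcommand{\I}{\mathcal{I}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\sym}{sym}

\title[Trapped Surface Formation as a Small Data Problem]
{Scale-Critical Trapped Surface Formation\\ as a Small Data Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of An's scale-critical criterion for the formation of trapped surfaces in vacuum, with data posed arbitrarily close to past null infinity. An explicit change of variables turns the double null equations into one fixed symmetric hyperbolic system on a bounded domain. This system contains no parameter, it is regular at infinity, and the short pulse is small data for it. A standard energy estimate, applied to all unknowns at once, then gives the theorem.
\end{abstract}

\maketitle

\section{Introduction}

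\subsection{Background}
We consider solutions of the Einstein vacuum equations $\mathrm{Ric}(g)=0$ in double null form,
\begin{equation}\label{metric}
g=-2\Omega^2(du\otimes d\ub+d\ub\otimes du)+\gamma_{ij}(d\theta^i-b^i du)\otimes(d\theta^j-b^j du).
\end{equation}
The level sets $H_u$ and $\Hb_{\ub}$ of $u$ and $\ub$ are outgoing and incoming null hypersurfaces, and they meet in spheres $S_{u,\ub}$. Such a sphere is \emph{trapped} if its two null expansions $\tr\chi$ and $\tr\chib$ are negative everywhere. By Penrose's theorem \cite{Pen}, a vacuum spacetime with a trapped sphere and a non-compact Cauchy hypersurface is future geodesically incomplete.

Christodoulou \cite{Chr} proved that a short pulse of incoming gravitational radiation can create a trapped sphere. Klainerman and Rodnianski \cite{KR} simplified his proof in a finite region, and An \cite{An12} extended their method to past null infinity. An and Luk \cite{AL} found the first scale-critical criterion. An \cite{An} then gave a much shorter proof of a scale-critical criterion, uniform in the position $u=\ui$ of the initial outgoing cone. This is the theorem that we prove again here.

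The proof in \cite{An} propagates a hierarchy of weighted norms. Four quantities, $\chih$, $\chibh$, $\tr\chib$ and $\alpha$, are anomalously large in these norms. They produce borderline terms, so the Ricci coefficients and curvature components have to be estimated separately and in a suitable order. We show that the hierarchy is not needed.

\subsection{New Ingredients}
Let the pulse occupy $0\le\ub\le1$, and suppose that we want to solve up to $u=-r_*$, where $r_*$ is large. Put
\begin{equation}\label{xl}
r=|u|,\qquad x=r_*/r\in(0,1],\qquad \lambda=r/\sqrt{r_*}.
\end{equation}
\begin{enumerate}
\item \emph{A regular system.} We use $x$ as a coordinate and multiply each unknown by $\lambda^w x^{-q}$, with integers $w,q$ listed in \eqref{table}. The exponent $w$ removes $r_*$ from the equations. The exponent $q\in\{0,1\}$ is chosen so that no negative power of $x$ remains. The result is a fixed system, smooth up to $x=0$. Uniformity in $\ui$ is therefore automatic.

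\item \emph{One size for all unknowns.} The coefficients of the frame tangent to the spheres are among the unknowns, and after rescaling they are small too. The whole vector $U$ of unknowns is thus close to the solution $U=0$. We prove only that $U=O(\ep)$ for a single small $\ep$, although many components are in fact $O(\ep^2)$. At this precision the borderline products are ordinary quadratic terms.

\item \emph{One estimate.} The bound $U=O(\ep)$ follows from the usual $H^4$ energy estimate on coordinate discs. It uses no structure of the lower order terms. We need no elliptic estimates, renormalized curvature, approximate solutions, tensorial commutation formulas or Sobolev inequalities on evolving spheres.
\end{enumerate}
We quote the null structure and Bianchi equations, the Euclidean Sobolev and Moser inequalities, and local existence for smooth characteristic data. The last is used with no information on the time of existence.

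\subsection{Other Related Results}
Two earlier works are closest in method. Reiterer and Trubowitz \cite{RT} write the double null equations as a symmetric hyperbolic system for frame, connection and curvature in stereographic charts, and they regularize the short pulse by an anisotropic scaling. We use both ideas. Their solutions, which have data at past null infinity, are built from formal power series in $1/u$ and energy estimates for the remainder. Carruth \cite{Car} uses a boost and a dilation, related to the parabolic scaling of \cite{KR}, to treat short pulses as small data, and he obtains trapped surfaces from Rendall's local theorem \cite{Ren}. So the small data point of view is already in his work. His theorem concerns smooth families of data and a neighbourhood, of unspecified size, of an initial sphere of fixed radius. It does not give a prescribed region uniformly in $\ui$. What we add to these works is a choice of variables in which the entire region, out to past null infinity, is a regular small data problem.

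For Ricci coefficients and curvature, our $w$ is twice An's signature $s_2$ \cite{An12,An}. The coordinate $x$ and the factor $x^{-1}$ on the curvature come from Penrose's conformal method \cite{Pen2}. Friedrich \cite{Fr} showed that the vacuum equations have a symmetric hyperbolic form which is regular at null infinity; see \cite{CCT} for the characteristic problem for such systems. We do not need the additional unknowns of his system. Energy estimates by pairing Bianchi equations appear in \cite{Hol,An}. Other simplified treatments of the short pulse are those of Li and Mei \cite{LM} and, in a finite region and a geodesic foliation, of Chen and Klainerman \cite{CK}. The final step, with the Raychaudhuri equation, is Christodoulou's.

\subsection{Heuristic Argument}
Take a pulse with $|\chih|\approx a^{1/2}/r$, where $a$ is large, and let $r_*=a/4$. For the conformal metric $\lambda^{-2}g$, the null coordinates $(x,\ub)$ range over a unit square, the spheres have radius of order $a^{1/2}$, and the shear is $O(a^{-1/2})$. This metric should stay nearly flat, and $r\chih$ should be independent of $u$ to first order in $a^{-1/2}$. A trapped surface can still form, because the expansion $\tr\chi=8/a$ of the Minkowskian sphere $S_{-a/4,0}$ is of second order. Across the pulse it drops by $\int_0^1|\chih|^2d\ub\approx16/a$.

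\subsection{Main Results}
Fix $\delta>0$ and $\ui<0$. By \emph{pulse data of length $\delta$} we mean the following smooth characteristic data, in the notation of Section \ref{sec:eq}.
\begin{itemize}
\item The data on $\Hb_0$ are Minkowskian: $\Omega=1$, $b=0$, and $\gamma$ is the round metric of radius $|u|$. On $S_{\ui,0}$ we have $\tr\chi=2/|\ui|$ and $\zeta=0$.
\item On $H_{\ui}$, for $0\le\ub\le\delta$, we have $\Omega=1$ and a family of metrics $\gamma$ such that $\chi=\frac12\pa_\ub\gamma$ satisfies the constraint $\pa_\ub\tr\chi=-|\chi|^2$.
\end{itemize}
Let $\chih_0$ be the traceless part of $\chi$ on $H_{\ui}$. It is not required to vanish at $\ub=0$. Set
\[
\mathcal N(\chih_0)=\sup_{0\le\ub\le\delta}\ \sum_{j\le7,\ k\le1}|\ui|\,\big\|(\delta\nabla_4)^k(|\ui|\nabla)^j\chih_0\big\|_{L^\infty(S_{\ui,\ub})}.
\]

\begin{theorem}[Existence]\label{thm:ex}
There is a universal $\ep_0>0$ with the following property. Let $0<\ep\le\ep_0$, $r_*\ge\ep^{-2}$ and $\ui<-r_*$. Then pulse data of length $1$ with $\mathcal N(\chih_0)\le\ep r_*$ have a unique smooth vacuum development \eqref{metric} on the region $\ui\le u\le-r_*$, $0\le\ub\le1$.
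\end{theorem}

\begin{theorem}[An's scale-critical criterion]\label{thm:main}
There is a universal constant $C_*$ with the following property. Let $\I>0$, $\delta>0$, $a\ge C_*(1+\I)^4$ and $\ui<-\delta a/4$. Then pulse data of length $\delta$ with
\begin{equation}\label{upper}
\mathcal N(\chih_0)\le\I a^{1/2}
\end{equation}
have a unique smooth vacuum development \eqref{metric} on the region $\ui\le u\le-\delta a/4$, $0\le\ub\le\delta$. If moreover
\begin{equation}\label{lower}
\int_0^\delta|\ui|^2|\chih_0|^2(\ub,\theta)\,d\ub\ge\delta a\qquad\text{for all }\theta\in\mathbb S^2,
\end{equation}
then $S_{-\delta a/4,\,\delta}$ is trapped.
\end{theorem}

\begin{remark}
Theorem \ref{thm:main} contains Theorems 1.2--1.4 of \cite{An} (we refer to the arXiv version). These assume bounds for $j\le10$ and $k\le3$, and the last of them lets the threshold for $a$ depend on $\delta$. The choice $a=4c/\delta$ gives Christodoulou's theorem in the form of \cite[Corollary 1.5]{An}.

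The leading factor $|\ui|$ in $\mathcal N$ expresses the normalization $|\chih_0|\approx a^{1/2}/|\ui|$, which is used throughout \cite{An} and enters the definition of the data norm $\I^{(0)}$ in Section 2 there. The factor is not displayed in the theorems of \cite{An}, but it has to be understood. Without it the shear could focus the generators of $H_{\ui}$ itself before $\ub=\delta$.
\end{remark}

We take $\delta=1$ until Section \ref{sec:scale}. The notation $A\lesssim B$ means $A\le CB$ with a universal constant $C$.

\section{Setting, Equations and Notations}\label{sec:eq}

\subsection{Double Null Foliation}
We normalize \eqref{metric} by $b=0$ on $\Hb_0$, and write
\[
L=\Omega e_4=\pa_\ub,\qquad \Lb=\Omega e_3=\pa_u+b^i\pa_i .
\]
Here $\pa_i=\pa/\pa\theta^i$. The symbols $\pa$ and $\pa^\mu$ always denote $\theta$-derivatives. Let $D$ be the connection of $g$, and let $e_1,e_2$ be an oriented orthonormal frame tangent to the spheres. The Ricci coefficients and curvature components are
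\begin{gather*}
\chi_{AB}=g(D_Ae_4,e_B),\qquad \eta_A=-\tfrac12g(D_3e_A,e_4),\qquad \omega=-\tfrac12e_4\log\Omega,\\
\chib_{AB}=g(D_Ae_3,e_B),\qquad \etb_A=-\tfrac12g(D_4e_A,e_3),\qquad \omb=-\tfrac12e_3\log\Omega,\\
\alpha_{AB}=R_{A4B4},\quad \beta_A=\tfrac12R_{A434},\quad \rho=\tfrac14R_{4343},\quad \sigma=\tfrac14{}^*R_{4343},\quad \beb_A=\tfrac12R_{A334},\quad \alb_{AB}=R_{A3B3}.
\end{gather*}
We write $\nabla,\nabla_3,\nabla_4$ for the projections of $D$ to the spheres, and a hat for the traceless part. One has $\eta+\etb=2\nabla\log\Omega$, and the torsion is $\zeta=\frac12(\eta-\etb)$.

\subsection{Equations}
The following identities hold for every vacuum metric \eqref{metric}; see \cite[Chapter 1]{Chr} or \cite[Chapter 3]{KN}. The null structure equations include\footnote{It matters below that $|\etb|^2$ does not occur in $\nabla_4\omb$. The quadratic terms of this equation are printed differently in \cite{An}. Ours is the equation $L\Lb\log\Omega=\Omega^2(2\eta\cdot\etb-|\eta|^2-\rho)$ of \cite[Chapter 1]{Chr}.}
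\begin{equation}\label{str}
\begin{aligned}
\nabla_4\chi&=-\chi\chi-2\omega\chi-\alpha,&
\nabla_3\chib&=-\chib\,\chib-2\omb\,\chib-\alb,\\
\nabla_4\eta&=-\chi(\eta-\etb)-\beta,&
\nabla_3\etb&=-\chib(\etb-\eta)+\beb,\\
\nabla_4\omb&=2\omega\omb+\tfrac12|\eta|^2-\eta\cdot\etb+\tfrac12\rho,\qquad&
\nabla_3\omega&=2\omega\omb+\tfrac12|\etb|^2-\eta\cdot\etb+\tfrac12\rho,
\end{aligned}
\end{equation}
and
\begin{equation}\label{cross}
\begin{aligned}
\nabla_4\chib&=2\omega\chib+\rho\gamma+\sym(2\nabla\etb+2\etb\otimes\etb-\chi\chib),\\
\nabla_3\chi&=2\omb\chi+\rho\gamma+\sym(2\nabla\eta+2\eta\otimes\eta-\chi\chib).
\end{aligned}
\end{equation}
In these formulas $\chi$ and $\chib$ multiply as matrices, and $\sym$ is the symmetric part.

We write $A\simeq B$ if each component of $A$ is a linear combination of the products of components listed in $B$, with coefficients that are universal constants times integer powers of $\Omega$. A bracket $(\phi,\psi)$ in such a list stands for either entry. Collect the curvature in five $\mathbb R^2$-valued functions
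\[
\Psi_0=(\alpha_{11},\alpha_{12}),\quad \Psi_1=\beta,\quad \Psi_2=(\rho,\sigma),\quad \Psi_3=\beb,\quad \Psi_4=(\alb_{11},\alb_{12}),
\]
and put $\Psi_{-1}=\Psi_5=0$. For $0\le n\le3$ the Bianchi equations have the form
\begin{equation}\label{bianchi}
\begin{aligned}
\nabla_3\Psi_n+\tfrac{n+1}2\tr\chib\,\Psi_n-\mathcal D_n\Psi_{n+1}&\simeq\omb\Psi_n+(\eta,\etb)\Psi_{n+1}+\chih\Psi_{n+2},\\
\nabla_4\Psi_{n+1}-\mathcal D_n'\Psi_n&\simeq(\tr\chi,\omega)\Psi_{n+1}+(\eta,\etb)\Psi_n+\chibh\Psi_{n-1},
\end{aligned}
\end{equation}
with the angular operators
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
n&0&1&2&3\\ \hline
\mathcal D_n\Psi_{n+1}&\nabla\hot\beta&\nabla\rho+{}^*\nabla\sigma&(-\dv\beb,-\curl\beb)&-\dv\alb\\
\mathcal D'_n\Psi_n&\dv\alpha&(\dv\beta,-\curl\beta)&-\nabla\rho+{}^*\nabla\sigma&-\nabla\hot\beb
\end{array}
\]
Here $\nabla\hot\phi=2\sym\nabla\phi-\gamma\dv\phi$, $\curl\phi=\nabla_1\phi_2-\nabla_2\phi_1$ and ${}^*\phi=(\phi_2,-\phi_1)$. Replacing $\nabla_A$ by $\xi_A$ in the table, we find that $\mathcal D_n$ has symbol $m_n(\xi)$ and $\mathcal D_n'$ has the transposed symbol $m_n(\xi)^T$, where
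\[
m_0(\xi)=\begin{pmatrix}\xi_1&-\xi_2\\ \xi_2&\xi_1\end{pmatrix},\qquad
m_1(\xi)=\begin{pmatrix}\xi_1&\xi_2\\ \xi_2&-\xi_1\end{pmatrix},\qquad m_2=m_3=-m_0^T .
\]
We write $m_n(\xi)=m_n^A\xi_A$.

\subsection{The Coordinate System and the Frame}
Let $\theta\in\mathbb R^2$ be an oriented stereographic chart, so that $|\theta|<1$ is a hemisphere. The pole is arbitrary and no constant will depend on it. It is therefore enough to prove estimates for $|\theta|\le1$. We fix the frame $e_A=e_A^i\pa_i$ by
\[
e_A=\frac{1+|\theta|^2}{2r}\,\pa_A\quad\text{on }\Hb_0,\qquad\qquad \nabla_4e_A=0 .
\]
From now on a tensor is identified with its components in this frame, and $e$ denotes the matrix $(e^i_A)$. Define
\[
\kappa_A=g(D_Ae_1,e_2),\qquad \nu=g(D_{\Lb}e_1,e_2),\qquad \tau=\Omega\chib+r^{-1}\gamma .
\]
For any tensor $\phi$ tangent to the spheres,
\begin{equation}\label{comp}
\Omega\nabla_4\phi=L\phi,\qquad \Omega\nabla_3\phi-\Lb\phi\simeq\nu\phi,\qquad \nabla_A\phi-e_A^i\pa_i\phi\simeq\kappa\phi .
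\end{equation}

The metric and the frame satisfy
\begin{equation}\label{E1}
\begin{gathered}
L\log\Omega=-2\Omega\omega,\qquad Le=-\Omega\chi e,\qquad Lb\simeq(\eta,\etb)e,\\
L\kappa\simeq\Psi_1+\chi(\kappa,\etb),\qquad L\nu\simeq\Psi_2+\eta\etb+(\eta,\etb)\kappa .
\end{gathered}
\end{equation}
Indeed, the first line restates the definition of $\omega$ and the commutators $[L,e_A]=-\Omega\chi_{AB}e_B$ and $[L,\Lb]=2\Omega^2(\etb-\eta)_Ae_A$. For the second line, note that $D_Le_A=\etb_AL$. By the definition of curvature, every vector field $Z$ therefore satisfies
\[
L\,g(D_Ze_1,e_2)=g(R(L,Z)e_1,e_2)+g(D_{[L,Z]}e_1,e_2)+\etb_2\,g(D_Ze_1,L)-\etb_1\,g(D_Ze_2,L).
\]
Take $Z=e_A$ and $Z=\Lb$, and use $R_{4A12}=\pm{}^*\beta_A$ and $R_{4312}=\pm2\sigma$.

Next we insert \eqref{comp} and $\Omega\chib=\tau-r^{-1}\gamma$ into \eqref{str}. Since $\Lb r=-1$ and $Lr=0$, we obtain
\begin{equation}\label{E2}
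\begin{aligned}
L\chi&\simeq\Psi_0+(\chi,\omega)\chi,&
(\Lb-\tfrac2r)\tau&\simeq\Psi_4+r^{-1}\omb+(\tau,\omb,\nu)\tau,\\
L\eta&\simeq\Psi_1+\chi(\eta,\etb),&
(\Lb-\tfrac1r)\etb&\simeq\Psi_3+r^{-1}\eta+\tau(\eta,\etb)+\nu\etb,\\
L\omb&\simeq\Psi_2+\omega\omb+\eta(\eta,\etb),\qquad&
\Lb\omega&\simeq\Psi_2+\omega\omb+\etb(\eta,\etb).
\end{aligned}
\end{equation}
In the same way \eqref{bianchi} becomes
\begin{equation}\label{E3}
\begin{aligned}
(\Lb-\tfrac{n+1}r)\Psi_n-\Omega e^i_Am_n^A\pa_i\Psi_{n+1}&\simeq(\tau,\omb,\nu)\Psi_n+(\eta,\etb,\kappa)\Psi_{n+1}+\chi\Psi_{n+2},\\
L\Psi_{n+1}-\Omega e^i_A(m_n^A)^T\pa_i\Psi_n&\simeq(\chi,\omega)\Psi_{n+1}+(\eta,\etb,\kappa)\Psi_n+\tau\Psi_{n-1}.
\end{aligned}
\end{equation}
Equations \eqref{E1}--\eqref{E3} form a closed system. The two remaining equations \eqref{cross} become
\begin{align}
L\tau&\simeq\Psi_2+r^{-1}\chi+\chi\tau+e\,\pa\etb+(\kappa,\etb)\etb,\label{A1}\\
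(\Lb-\tfrac1r)\chi-\Omega\rho\gamma&\simeq e\,\pa\eta+(\kappa,\eta)\eta+(\tau,\omb,\nu)\chi.\label{A2}
\end{align}
They play no part in the energy estimate.

\subsection{The Rescaled System}
Recall $x$ and $\lambda$ from \eqref{xl}. To each unknown $\phi$ we assign two integers $w(\phi)$ and $q(\phi)$:
\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c|c}
&w=0&w=1&w=2&w=3&w=4\\ \hline
q=0&\log\Omega,\ \omega&e,\ \kappa,\ \etb&b,\ \nu,\ \tau&&\\ \hline
q=1&\chi,\ \Psi_0&\eta,\ \Psi_1&\omb,\ \Psi_2&\Psi_3&\Psi_4
\end{array}
\end{equation}
Set
\[
\tilde\phi=\lambda^{w(\phi)}x^{-q(\phi)}\phi .
\]
Let $P$ list the rescaled unknowns that have an $\Lb$-equation in \eqref{E1}--\eqref{E3}, and $Q$ those that have an $L$-equation:
\[
P=(\tilde\omega,\tetb,\tilde\tau,\tPsi_0,\dots,\tPsi_3),\qquad
Q=(\log\Omega,\tilde e,\tilde b,\tilde\kappa,\tilde\nu,\tilde\chi,\tilde\eta,\tomb,\tPsi_1,\dots,\tPsi_4).
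\]
Put $U=(P,Q)$. The components $\tPsi_1,\tPsi_2,\tPsi_3$ occur twice in $U$.

\begin{proposition}\label{prop:sys}
In the coordinates $(x,\ub,\theta)$, the vector $U$ satisfies
\begin{equation}\label{sys}
\begin{aligned}
(\pa_x+\tilde b^i\pa_i)P&=M^i(U)\,\pa_iQ+F(x,U),\\
\pa_\ub Q&=M^i(U)^T\pa_iP+G(x,U).
\end{aligned}
\end{equation}
The functions $M^i,F,G$ are smooth for all $U$ and all $x\in[0,1]$, and they vanish at $U=0$. They do not depend on $r_*$, on $\ui$ or on the data.
\end{proposition}

\begin{proof}
We have
\[
\lambda^2\Lb=\pa_x+\tilde b^i\pa_i,\qquad r^{-1}=\lambda^{-2}x^{-1},
\]
and $L$ and $\pa_i$ annihilate $x$ and $\lambda$. Accordingly, give $r^{-1}$ the indices $(w,q)=(2,-1)$. Define the indices of a product by adding those of its factors, ignoring $\pa_i$ and powers of $\Omega$. A product with indices $(w,q)$ then equals $\lambda^{-w}x^q$ times the same product of rescaled unknowns, with $r^{-1}$ deleted. Three facts can be read off from \eqref{E1}--\eqref{A2} and \eqref{table}.
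\begin{enumerate}
\item[(a)] In each $\Lb$-equation the operator acting on $\phi$ is $\Lb-p/r$ with $p=w(\phi)+q(\phi)$. Since $\tilde\phi$ is a constant multiple of $r^p\phi$, this gives
\[
\lambda^{w(\phi)+2}x^{-q(\phi)}(\Lb-p/r)\phi=(\pa_x+\tilde b^i\pa_i)\tilde\phi .
\]
\item[(b)] Every other term has $w=w(\phi)$ in an $L$-equation for $\phi$, and $w=w(\phi)+2$ in an $\Lb$-equation for $\phi$.
\item[(c)] Every such term has $q\ge q(\phi)$. Indeed, $r^{-1}$ occurs only in $r^{-1}\omb$, $r^{-1}\eta$ and $r^{-1}\chi$. These products have $q=0$ and appear in equations for $\tau$ and $\etb$. In the equations for $\chi,\eta,\omb,\Psi_n$, each term has a factor from the row $q=1$.
\end{enumerate}
Multiply each $L$-equation by $\lambda^{w(\phi)}x^{-q(\phi)}$ and each $\Lb$-equation by $\lambda^{w(\phi)+2}x^{-q(\phi)}$. By (b) all powers of $\lambda$ cancel, and by (c) only nonnegative powers of $x$ remain. So the undifferentiated terms are polynomials in $U$ without constant term, whose coefficients are polynomials in $x$ and $\Omega^{\pm1}=\exp(\pm\log\Omega)$. The matrix $M^i$ comes from \eqref{E3}. Its only nonzero blocks are $\Omega\tilde e^i_Am_n^A$, which map the entry $\tPsi_{n+1}$ of $Q$ to the entry $\tPsi_n$ of $P$.
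\end{proof}

The proof shows that the rescaled forms of \eqref{A1} and \eqref{A2} also have coefficients that are polynomials in $x$ and $\Omega^{\pm1}$.

\section{The Preliminary Estimates}\label{sec:data}

We now check that the data for \eqref{sys} are small. In this section we assume the hypotheses of Theorem \ref{thm:ex} and consider a smooth solution on $\ui\le u\le u_1$, $0\le\ub\le1$, for some $u_1\le-r_*$. Put $x_0=r_*/|\ui|\in(0,1)$. The $C^k$ norms are taken in $\theta$ over the disc $|\theta|\le3$.

\begin{proposition}\label{prop:in}
On $\Hb_0$ the vector $Q$ is independent of $x$. Moreover $\tr\chi=2/r$ and $\beta=-\dv\chih$ there, and $\log\Omega$, $b$, $\nu$, $\tau$, $\eta$, $\etb$, $\omb$, $\Psi_2$, $\Psi_3$, $\Psi_4$ all vanish.
\end{proposition}

\begin{proof}
By the choice of data and frame, $\log\Omega,b,\nu,\tau,\omb$ and $\eta+\etb$ vanish on $\Hb_0$, while $re$ and $r\kappa$ are independent of $u$. The equation for $\nabla_3\chib$ gives $\Psi_4=0$. On a sphere where $\zeta=0$, $\chibh=0$ and $\tr\chi=-\tr\chib=2/r$, and where the Gauss curvature is $K=r^{-2}$, the Gauss, Codazzi and Ricci equations read
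\[
\rho=-K-\tfrac14\tr\chi\tr\chib=0,\qquad \beta=-\dv\chih,\qquad \beb=0,\qquad \sigma=\curl\zeta=0 .
\]
This applies to $S_{\ui,0}$. The $\Lb$-equations for $\Psi_3$, $\Psi_2$ and $\etb$, taken in this order, are now homogeneous linear ordinary differential equations along $\Hb_0$ with zero initial values. So these quantities vanish. Equations \eqref{E3} and \eqref{A2} reduce to $\pa_u(r^2\Psi_1)=0$ and $\pa_u(r\chi)=0$, and the remaining claims follow.
\end{proof}

\begin{proposition}\label{prop:out}
If $\ep_0$ is small, then $\|P\|_{C^4}\lesssim\ep$ on $H_{\ui}$ and $\|Q\|_{C^4}\lesssim\ep$ on $\Hb_0$.
\end{proposition}

\begin{proof}
On $H_{\ui}$ we have $x=x_0$, $\Omega=1$, $\omega=0$ and $\tetb=-x_0\tilde\eta$.

We first pass from covariant to coordinate derivatives. Let $f=re$. At $\ub=0$ this matrix is $f_0=\frac12(1+|\theta|^2)\,\mathrm{Id}$. Since $[e_1,e_2]=-\kappa_Ae_A$, the quantity $r\kappa$ is a universal polynomial in $f,f^{-1},\pa f$. Let $T_j$ be the array of frame components of $x_0^{-1}(r\nabla)^j\chih_0$. The hypothesis $\mathcal N(\chih_0)\le\ep r_*$ gives $|T_j|+|\pa_\ub T_j|\le\ep$ for $j\le7$. By \eqref{comp} we have $f^i_A\pa_iT_j\simeq T_{j+1}+r\kappa\,T_j$. Hence, by induction,
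\begin{equation}\label{conv}
\pa^\mu T_0=\sum_{j\le|\mu|}c_{\mu j}T_j\qquad(|\mu|\le7),
\end{equation}
where the $c_{\mu j}$ are universal polynomials in $f^{-1}$ and $f,\pa f,\dots,\pa^7f$. With $t=\tr\tilde\chi$ we have $\tilde\chi=T_0+\frac12t\,\mathrm{Id}$ and
\[
\pa_\ub f=-x_0\tilde\chi f,\qquad \pa_\ub t=-x_0\big(\tfrac12t^2+|T_0|^2\big),\qquad t|_{\ub=0}=2/r_*\le2\ep^2 .
\]
As long as $\|f-f_0\|_{C^7}\le\frac18$ and $\|t\|_{C^7}\le\ep$, the matrix $f^{-1}$ is bounded and \eqref{conv} gives $\|T_0\|_{C^7}\lesssim\ep$. The two equations then give $\|\pa_\ub f\|_{C^7}\lesssim\ep$ and $\|t\|_{C^7}\lesssim\ep^2$. By continuity these bounds hold for all $0\le\ub\le1$. Differentiating \eqref{conv} in $\ub$, we also get $\|\pa_\ub T_0\|_{C^7}\lesssim\ep$. Now $x_0^{-1}\alpha=-\pa_\ub T_0-x_0tT_0$ by \eqref{str}, while $\tilde e=r_*^{-1/2}f$ and $\tilde\kappa=r_*^{-1/2}r\kappa$. Since $r_*^{-1/2}\le\ep$, we conclude that
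\[
\|\tilde\chi\|_{C^7}+\|\tPsi_0\|_{C^7}+\|\tilde e\|_{C^7}+\|\tilde\kappa\|_{C^6}\lesssim\ep .
\]

The other components of $P$ solve linear equations. Put
\[
Z_0=(\tilde\chi,\tPsi_0),\qquad Z_1=(\tilde\eta,\tPsi_1),\qquad Z_2=(\tilde\tau,\tPsi_2),\qquad Z_3=\tPsi_3 .
\]
For $w=1,2,3$, the rescaled $L$-equations in \eqref{E2}, \eqref{E3} and \eqref{A1} have the form
\[
\pa_\ub Z_w=A_wZ_w+B_w .
\]
Here $A_w$ is linear in $Z_0$, and $B_w$ is a polynomial without constant term in $\tilde e$, $\tilde\kappa$ and the $Z_j,\pa Z_j$ with $j<w$. All coefficients are polynomials in $x_0$. By Proposition \ref{prop:in}, the initial values vanish except for $\tPsi_1\simeq\tilde e\,\pa T_0+\tilde\kappa T_0$, which is $O(\ep^2)$ in $C^6$. Gr\"onwall's inequality gives $\|Z_w\|_{C^{7-w}}\lesssim\ep$ for $w=1,2,3$ in turn. This bounds $P$ on $H_{\ui}$. With Proposition \ref{prop:in} it also bounds $Q$ on $S_{\ui,0}$, and hence on $\Hb_0$.
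\end{proof}

\section{Energy Estimate}\label{sec:energy}

\subsection{Small Data Remain Small}
For $(x,\ub)\in[0,1]^2$, all norms in this section are taken over the disc
\[
B_{x,\ub}=\{|\theta|\le3-x-\ub\},
\]
whose radius lies between $1$ and $3$. We write $\|f\|_N^2=\sum_{|\mu|\le N}\int_{B_{x,\ub}}|\pa^\mu f|^2d\theta$. We use the Sobolev inequality $\|f\|_{C^k}\le C_k\|f\|_{k+2}$ and Moser's inequalities \cite[Chapter 13, \S3]{Tay}
\begin{equation}\label{moser}
\|\pa^\mu(fh)-f\pa^\mu h\|_0\le C_N\big(\|f\|_{C^1}\|h\|_{N-1}+\|f\|_N\|h\|_{C^0}\big),\qquad
\|\Phi(U)\|_N\le C_{N,\Phi}\|U\|_N .
\end{equation}
They hold for $|\mu|\le N$, for smooth $\Phi$ with $\Phi(0)=0$, and for $|U|\le1$. They pass from $\mathbb R^2$ to our discs, with uniform constants, by extension and dilation.

\begin{proposition}\label{prop:energy}
There are universal constants $\ep_1>0$ and $C_N$ with the following property. Let $0\le x_0<x_1\le1$, and let $U$ be a smooth solution of \eqref{sys} for $x_0\le x\le x_1$, $0\le\ub\le1$, $\theta\in B_{x,\ub}$. Put
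\[
I_N=\sup_{x=x_0}\|P\|_N+\sup_{\ub=0}\|Q\|_N .
\]
If $I_4\le\ep_1$, then $\|U\|_{N-1}\le C_NI_N$ for all $(x,\ub)$ and all $N\ge4$.
\end{proposition}

\begin{proof}
Choose $c\in(0,1]$ so that $|U|\le c$ implies $|\tilde b^i\xi_i|+|M^i(U)\xi_i|\le1$ for all unit vectors $\xi$. Fix $(x,\ub)$, and assume for the moment that
\begin{equation}\label{BA}
\|U\|_{C^1}\le c\quad\text{on }[x_0,x]\times[0,\ub].
\end{equation}
Below, $C$ depends only on $N$. Write $P_\mu=\pa^\mu P$ and $Q_\mu=\pa^\mu Q$ for $|\mu|\le N$. By \eqref{moser},
\begin{equation}\label{commuted}
(\pa_x+\tilde b^i\pa_i)P_\mu=M^i\pa_iQ_\mu+F_\mu,\qquad \pa_\ub Q_\mu=(M^i)^T\pa_iP_\mu+G_\mu,
\end{equation}
with $\|F_\mu\|_0+\|G_\mu\|_0\le C\|U\|_{|\mu|}$. Therefore
\begin{align*}
\pa_x|P_\mu|^2+\pa_\ub|Q_\mu|^2={}&\pa_i\big(2P_\mu\cdot M^iQ_\mu-\tilde b^i|P_\mu|^2\big)\\
&+(\pa_i\tilde b^i)|P_\mu|^2-2P_\mu\cdot(\pa_iM^i)Q_\mu+2P_\mu\cdot F_\mu+2Q_\mu\cdot G_\mu .
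\end{align*}
Integrate over the disc. By the choice of $c$, the divergence contributes at most $\int_{\pa B}(|P_\mu|^2+|Q_\mu|^2)$. The disc shrinks at unit speed in both $x$ and $\ub$, so moving $\pa_x$ and $\pa_\ub$ outside the integrals subtracts exactly this amount. Summing over $\mu$, we obtain
\[
\pa_x\|P\|_N^2+\pa_\ub\|Q\|_N^2\le C\big(\|P\|_N^2+\|Q\|_N^2\big).
\]
Multiplying by $\exp(-C(x+\ub))$ and integrating over the rectangle gives
\begin{equation}\label{flux}
\int_0^{\ub}\|P\|_N^2(x,\ub')\,d\ub'+\int_{x_0}^x\|Q\|_N^2(x',\ub)\,dx'\le CI_N^2 .
\end{equation}
For $|\mu|\le N-1$ we can also treat the two equations \eqref{commuted} separately, with the terms containing $M^i$ as sources. The same computation gives
\[
\pa_x\|P\|_{N-1}^2\le C\big(\|P\|_{N-1}^2+\|Q\|_N^2\big),\qquad
\pa_\ub\|Q\|_{N-1}^2\le C\big(\|Q\|_{N-1}^2+\|P\|_N^2\big).
\]
By Gr\"onwall's inequality and \eqref{flux}, $\|U\|_{N-1}\le C_NI_N$ at $(x,\ub)$.

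It remains to justify \eqref{BA}. If $\ep_1$ is small, then $\|U\|_{C^1}\le c/2$ at $(x_0,0)$. Suppose that $\|U\|_{C^1}\le c$ wherever $x+\ub\le s$. The case $N=4$ then gives $\|U\|_{C^1}\lesssim\|U\|_3\lesssim\ep_1$ on the same set, and so $\|U\|_{C^1}\le c/2$ there. By continuity in $s$, \eqref{BA} holds everywhere.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ex}}
We use local existence in the following qualitative form.

\begin{theorem}[Rendall \cite{Ren}, Luk \cite{Luk}]\label{thm:local}
Let smooth $\gamma$ and $\Omega>0$ be given on $H_{u_0}\cap\{0\le\ub\le1\}$ and on a segment of $\Hb_0$ starting at $u_0$, agreeing on $S_{u_0,0}$. Let a smooth $\zeta$ be given on $S_{u_0,0}$. Assume that the traces of the two equations in the first line of \eqref{str} hold on the respective hypersurfaces. Then, for all small $s>0$, there is a unique smooth vacuum metric \eqref{metric} with these data on $u_0\le u\le u_0+s$, $0\le\ub\le1$.
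\end{theorem}

\begin{remark}
In \cite{Luk} both initial hypersurfaces are parametrized affinely, so that $\Omega=1$ on them. To obtain the statement above, parametrize each generator of $H_{u_0}$ affinely by $[0,1]$, normalize the affine parameter of $\Hb_0$ accordingly, and apply \cite{Luk}. Then return to the given spheres. By compactness and the inverse function theorem, the null hypersurfaces normal to them form a double null foliation near $H_{u_0}$. The first and last spheres of $H_{u_0}$ are the same in both parametrizations, and hence so are the boundaries $\Hb_0$ and $\Hb_1$.
\end{remark}

Let $u^*$ be the supremum of those $u_1\le-r_*$ for which a smooth solution exists on $\ui\le u\le u_1$, $0\le\ub\le1$. By Theorem \ref{thm:local}, we have $u^*>\ui$, and any two solutions agree where both are defined. Proposition \ref{prop:out} gives $I_4\lesssim\ep$. Every $I_N$ is finite and independent of $u_1$, because $Q$ does not depend on $x$ along $\Hb_0$. For small $\ep_0$, Proposition \ref{prop:energy} therefore shows that
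\begin{equation}\label{small}
|U|+|\pa U|\lesssim\ep
\end{equation}
on the set $\ui\le u<u^*$, $0\le\ub\le1$, $\theta\in B_{x,\ub}$. It also shows that $U$ belongs to the class $\mathcal B$ of functions on this set whose $\theta$-derivatives of every order are bounded.

\emph{The solution extends smoothly to $u=u^*$.} Suppose that all $(x,\ub)$-derivatives of $U$ of order less than $k$ lie in $\mathcal B$. By \eqref{sys}, so do those of order $k$, except possibly $\pa_\ub^kP$ and $\pa_x^kQ$. Applying $\pa_\ub^k$ to the first equation and $\pa_x^k$ to the second, we see that these two solve linear transport equations along $\pa_x+\tilde b^i\pa_i$ and $\pa_\ub$. The coefficients, sources and initial values lie in $\mathcal B$, and backward characteristics stay in the set since $|\tilde b|\le1$. So these two derivatives lie in $\mathcal B$ as well. By induction all derivatives of $U$ are bounded, and $U$ extends smoothly to $u=u^*$. The metric does not degenerate, because $\log\Omega$ and $L\log\det e=-\Omega\tr\chi$ are bounded.

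\emph{We have $u^*=-r_*$.} Otherwise apply Theorem \ref{thm:local} to the data induced on $H_{u^*}$ and $\Hb_0$. The new solution joins the old one smoothly, because these data determine $U$ and all its derivatives on $H_{u^*}$. Indeed, they give $\Omega,\omega,\eta+\etb,e,\kappa,\chi,\Psi_0$ directly. The rest of $U$ follows by integrating the $L$-equations from the values in Proposition \ref{prop:in}, in order of increasing $w$. Inductively, the first equation of \eqref{sys} gives $\pa_x^kP$, and the second gives an ordinary differential equation for $\pa_x^kQ$ with zero initial value. So the solution extends beyond $u^*$, which is a contradiction.

This proves Theorem \ref{thm:ex}, together with the bound \eqref{small} for $\ui\le u\le-r_*$ and $|\theta|\le1$. \qed

\section{Formation of Trapped Surfaces}\label{sec:trap}

We prove Theorem \ref{thm:main} for $\delta=1$. Take
\[
r_*=a/4,\qquad \ep=4(1+\I)a^{-1/2}.
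\]
Then $r_*\ge\ep^{-2}$ and $\mathcal N(\chih_0)\le\ep r_*$. If $C_*$ is large, we also have $\ep\le\ep_0$. So Theorem \ref{thm:ex} gives the solution on the stated region, and \eqref{small} holds.

Assume now \eqref{lower}, and fix $\theta$ with $|\theta|\le1$. The term $\Omega\rho\gamma$ drops out of the traceless part of \eqref{A2}. After rescaling, that equation reads
\[
(\pa_x+\tilde b^i\pa_i)(x^{-1}\chih)\simeq\tilde e\,\pa\tilde\eta+(\tilde\kappa,x\tilde\eta)\tilde\eta+(\tilde\tau,x\tomb,\tilde\nu)\tilde\chi .
\]
Every term other than $\pa_x(x^{-1}\chih)$ is quadratic in $(U,\pa U)$. Hence $|\pa_x(x^{-1}\chih)|\lesssim\ep^2$. Integrating from $x_0$ to $1$, we get
\[
\Big|\chih(-a/4,\ub,\theta)-\frac{4|\ui|}{a}\chih_0(\ub,\theta)\Big|\lesssim\ep^2 .
\]
By \eqref{lower} and the triangle inequality in $L^2(0,1)$,
\[
\Big(\int_0^1|\chih|^2(-a/4,\ub,\theta)\,d\ub\Big)^{1/2}\ge4a^{-1/2}-C(1+\I)^2a^{-1}\ge3a^{-1/2},
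\]
where $C$ is universal and we take $C_*\ge C^2$. The trace of the first equation in \eqref{str} is the Raychaudhuri equation $L(\Omega^{-1}\tr\chi)=-|\chi|^2\le-|\chih|^2$. Since $\Omega^{-1}\tr\chi=8/a$ on $S_{-a/4,0}$, it follows that
\[
(\Omega^{-1}\tr\chi)(-a/4,1,\theta)\le\frac8a-\frac9a<0 .
\]
For the other expansion, \eqref{small} gives
\[
r\,\Omega\tr\chib=-2+x\tr\tilde\tau=-2+O(\ep)<0 .
\]
The chart was arbitrary, so $S_{-a/4,1}$ is trapped. \qed

\section{A Scaling Argument and Comparison}\label{sec:scale}

\subsection{Proof of Theorem \ref{thm:main} for all $\delta$}
Set $g'=\delta^{-2}g$, $u'=u/\delta$ and $\ub'=\ub/\delta$, and leave $\theta$ unchanged. This preserves the vacuum equations, the form \eqref{metric} and the signs of the expansions. It takes pulse data of length $\delta$ to pulse data of length $1$. In orthonormal frames,
\[
|\ui'|\chih_0'=|\ui|\chih_0,\qquad \nabla_4'=\delta\nabla_4,\qquad |\ui'|\nabla'=|\ui|\nabla .
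\]
So \eqref{upper} and \eqref{lower} become the same conditions with $\delta=1$ and the same $a$ and $\I$. The sphere $S_{-\delta a/4,\delta}$ becomes $S'_{-a/4,1}$, and Section \ref{sec:trap} applies. \qed

\subsection{Comparison with Earlier Bounds}
The proof did not use the hierarchy of \cite{An}, but its pointwise bounds for the shears and the curvature can be recovered afterwards. Take $\delta=1$ and $r_*=a/4$, and let constants depend on $\I$. Then \eqref{small} gives
\[
|\chih|+|\alpha|\le Ca^{1/2}|u|^{-1},\qquad |\chibh|\le Ca^{1/2}|u|^{-2}.
\]
For $n\ge1$, the expression for $\pa_\ub\tPsi_n$ in \eqref{sys} is quadratic in $(U,\pa U)$, and $\tPsi_n=O(\ep^2)$ on $\Hb_0$. Hence $\tPsi_n=O(\ep^2)$ everywhere, that is,
\[
|\Psi_n|\le Ca^{n/2}|u|^{-n-1}\qquad(1\le n\le4).
\]
These are the peeling estimates of \cite{An}. In our variables the anomalous terms $\chih,\chibh,\alpha$ are of first order in $\ep$, and the other curvature components are of second order.

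Finally, let $a\ge1$ and assume \eqref{upper}. If $B$ is large in terms of $\I$, Theorem \ref{thm:ex} applies with $\ep=\ep_0$ and $r_*=Ba^{1/2}$. After scaling, the solution exists up to $u=-\delta Ba^{1/2}$. This is the larger existence region of An and Luk \cite{AL}, here under a bound on one $\nabla_4$-derivative of $\chih_0$, which they do not need.

\end{document}
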